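\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Spaces that carry a doubling measure]{The metric spaces that carry a doubling measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

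\begin{abstract}
We show that a metric space, complete or not, carries a doubling Radon measure if and only if it is doubling and the favoured player in a biased tug-of-war with shrinking steps can force convergence. For spaces that are Borel in their completion, the critical bias determines the least doubling constant $C_{(X,d)}$ up to universal powers. For complete spaces with metric doubling constant $N$ we obtain the bound $C_{(X,d)}\le cN^2$, whose order is optimal. As applications, we give a Wiener-type test for the existence of doubling measures and prove that products of fat Borel sets are fat.
\end{abstract}

\maketitle

\section{Introduction and motivation}

A Borel measure $\mu$ on a metric space $(X,d)$, positive and finite on the open balls $B(x,r)$, is doubling when
$$
C_\mu=\sup_{x\in X,\,r>0}\frac{\mu(B(x,2r))}{\mu(B(x,r))}<\infty .
$$
Soria and Tradacete \cite{ST} introduced the least doubling constant $C_{(X,d)}=\inf_\mu C_\mu$, which is infinite if there is no doubling measure, and proved that it is at least $2$ unless $X$ is a point. Later work has dealt with its value on graphs \cite{DST} and with the measures that attain it \cite{BCCT}. This paper is about the other end of the range: for which spaces is $C_{(X,d)}$ finite, and how large is it?

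Let $N$ be the least number such that every ball $B(x,2r)$ can be covered by $N$ balls of radius $r$, and let $K$ be the largest cardinality of an $r$-separated subset of a ball $B(x,2r)$. The space is doubling if $N$, or equivalently $K$, is finite. This is necessary for the existence of a doubling measure \cite{CW}. It is also sufficient when $X$ is compact, by a theorem of Vol'berg and Konyagin \cite{VK}, or just complete \cite{LS}; see also \cite{KRS,Wu} and \cite[Chapter~13]{H}. Without completeness it is far from sufficient. Saksman \cite{S} found bounded Jordan domains with no doubling measure, and showed that every space without isolated points has a dense open subset with no doubling measure.

The general existence problem is the same as the problem of recognizing \emph{fat} sets, those having positive mass for all doubling measures. Indeed, a Borel subset of a complete space fails to be fat exactly when its complement is dense and carries a doubling measure. Fatness has been decided for several classes of regularly constructed Cantor sets \cite{BHM,CS,O,ORS,SW,WWW}. To our knowledge, no necessary and sufficient condition was available in general, even for closed subsets of the line. We will show that the right substitute for completeness is the following.

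\begin{definition}\label{d:game}
Let $(X,d)$ be doubling and let $0<\eps\le 1/(2K)$. Two players move through positions $(x,r)\in X\times 2^{\Z}$, starting at $(x_0,1)$. At each turn, independently of the past, one of three things happens:
\begin{itemize}
\item with probability $1-2\eps$, Player I picks $y\in B(x,2r)$, and the new position is $(y,r/2)$;
\item with probability $\eps$, Player II picks $y\in B(x,r)$, and the new position is $(y,r/2)$;
\item with probability $\eps$, the new position is $(x,2r)$.
\end{itemize}
The successive points $x_n$ almost surely form a Cauchy sequence. We say that $X$ is $\eps$-complete if, for some $x_0$, Player I has a strategy that makes $(x_n)$ converge in $X$ almost surely, against every strategy of Player II. The supremum of these $\eps$ is denoted by $\eps_{(X,d)}$. We set $\eps_{(X,d)}=0$ if there are none, or if $X$ is not doubling.
\end{definition}

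A strategy selects an admissible point as a function of the previous positions. Player II may in addition roll a die with finitely many faces before each choice. Each $x_n$ therefore takes finitely many values, and the definition uses no structure on $X$ other than the metric.

Our main result (Theorem~\ref{t:main}) is that \emph{a metric space carries a doubling Radon measure if and only if $\eps_{(X,d)}>0$}. An equivalent deterministic condition is the existence of a barrier that blows up at the missing points of $X$. The word Radon can be omitted when $X$ is a Borel subset of its completion, and for all such spaces we get
\begin{equation}\label{e:twosided}
\eps_{(X,d)}^{-1/31}\le C_{(X,d)}\le \eps_{(X,d)}^{-b},
\end{equation}
where $b$ is an absolute constant. We have not tried to optimize these exponents. For complete spaces, where bounds of the form $N^{O(1)}$ were known (see \cite{HM}), we do find the optimal order:
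\begin{equation}\label{e:quadratic}
C_{(X,d)}\le cN^2,
\end{equation}
and there are complete spaces with $C_{(X,d)}\ge N^2/100$ and $N$ arbitrarily large (Theorem~\ref{t:complete} and Proposition~\ref{p:sharp}).

A simple example, close to one in \cite{BCCT}, shows why a game should appear. Give $\{0,1\}^{\N}$ the distance $2^{-m}$, where $m$ is the first index at which two sequences differ. For $0\le a\le1/2$, let $X_a$ be the dense subset of sequences in which the upper frequency of ones is at most $a$. For a doubling measure $\mu$, the conditional probability of either digit, given the previous ones, is at least $1/C_\mu$. By the strong law for martingale differences, a doubling measure on $X_a$ must have $1/C_\mu\le a$, and for $a>0$ a Bernoulli measure gives equality. Thus
$$
C_{(X_a,d)}=1/a\in[2,\infty],
$$
although $N=2$ for every $a$. Whoever builds a doubling measure may choose most of the digits, but has to give up control of a random positive proportion of them. The first two moves in Definition~\ref{d:game} express this. The third one lets the play return to a scale already visited. In spaces that are not trees, this is what will force neighbouring balls to receive comparable masses.

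The game is modelled on the tug-of-war of \cite{PSSW} and its biased form \cite{PPS}. Describing completeness by a game is an idea of Choquet (see \cite[Section~8]{Ke}), and our barriers are analogues of the Evans potentials of classical potential theory. A different metric approach to doubling measures, which compares the masses of two open sets, is developed in \cite{FPS}.

\medskip
Section~\ref{s:prelim} collects some elementary facts and proves \eqref{e:quadratic} by a maximum principle. The characterization is proved in Section~\ref{s:main}. In Section~\ref{s:conseq} we derive a Wiener-type test for existence (Theorem~\ref{t:wiener}), remove completeness from a theorem of Wu (Corollary~\ref{c:wu}), and show that products of fat Borel sets are fat (Theorem~\ref{t:product}). Section~\ref{s:examples} contains examples on the sharpness of these results.

\section{Preliminary results and an upper bound for complete spaces}\label{s:prelim}

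All spaces have at least two points, so that $K\ge2$ and, by \cite[Theorem~3.1]{ST}, $C_\mu\ge2$ for every doubling measure. A set is $r$-separated if its distinct points are at distance at least $r$. We write $\overline B(x,r)$ for closed balls and $\tilde X$ for the completion of $X$. When a measure lives on $\tilde X$, its balls are taken in $\tilde X$. The numbers in $2^{\Z}$ are called dyadic.

\begin{lemma}\label{l:basic}
Let $(X,d)$ be a metric space.
\begin{enumerate}[\rm(i)]
\item $N\le K\le N^2$, and $K\le C_\mu^4$ for every doubling measure $\mu$.
\item $X$ and $\tilde X$ have the same constant $K$. If it is finite, the closed balls of $\tilde X$ are compact.
\item Let $0<r_0\le\infty$. Suppose that a measure on $\tilde X$ satisfies $\mu(B(x,2r))\le C\mu(\overline B(x,r))$ for all $x$ in a dense set and all rational $r<r_0$. Then $\mu(B(x,2r))\le C\mu(B(x,r))$ for all $x\in\tilde X$ and all finite $r\le r_0$.
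\end{enumerate}
\end{lemma}

\begin{proof}
(i) The balls of radius $r$ centered at a maximal $r$-separated subset of $B(x,2r)$ cover it, and a ball of radius $r/2$ contains at most one point of an $r$-separated set. If the points $y_i\in B(x,2r)$ are $r$-separated, the balls $B(y_i,r/2)$ are disjoint and lie in $B(y_j,8r)$ for each $j$. Taking the $j$ for which $\mu(B(y_j,r/2))$ is least gives $K\le C_\mu^4$.

(ii) A finite $r$-separated subset of an open ball of radius $2r$ in $\tilde X$ can be moved into $X$, together with the center, at the cost of decreasing $r$ slightly. If $K<\infty$, balls are totally bounded.

(iii) Given $x$ and $s<r$, choose an admissible center $x'$ and a rational $r'\in(s,r)$ with $B(x,2s)\subset B(x',2r')$ and $\overline B(x',r')\subset B(x,r)$. Then let $s\uparrow r$.
\end{proof}

A doubling measure $\mu$ on $X$ extends to $\tilde X$ by $A\mapsto\mu(A\cap X)$, and by (iii) the constant $C_\mu$ does not change (cf. \cite[Lemma~1]{S}). The measure is \emph{Radon} if it is concentrated on a $\sigma$-compact subset of $X$. By inner regularity in $\tilde X$, this is automatic when $X$ is Borel in $\tilde X$. We identify the doubling Radon measures on $X$ with the doubling measures on $\tilde X$ that are concentrated on a $\sigma$-compact subset of $X$.

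For $\lambda>2$, let $N_\lambda$ be the least number such that every ball $B(y,\lambda t)$ can be covered by $N_\lambda$ balls of radius $t$. The next result contains the existence theorems of \cite{VK,LS}, and its proof does not use them.

\begin{theorem}\label{t:complete}
For each $\lambda>2$ there is a constant $c_\lambda$ such that every complete doubling space carries a measure with $C_\mu\le c_\lambda N_\lambda$. In particular, $C_{(X,d)}\le c_4N^2$.
\end{theorem}

\begin{proof}
Put $\theta=(2/\lambda)^{1/2}<1$. For $y\in X$ and $t\in\theta^{\Z}$, choose a set $Z(y,t)\subset B(y,(\lambda+1)t)$ of at most $N_\lambda$ points such that the balls of radius $t$ around them cover $B(y,\lambda t)$. For a bounded Lipschitz function $\phi$, the series
$$
L\phi(y)=\sum_{t\in\theta^{\Z}}t^{-1/2}\sum_{z\in Z(y,t)}\big(\phi(z)-\phi(y)\big)
$$
converges absolutely. The operator $L$ is linear, and $L\phi(y)\le0$ whenever $\phi$ attains its maximum at $y$.

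Given $B=B(x,r)$, write $2B=B(x,2r)$ and $\phi_B=\max\{0,1-d(x,\cdot)/r\}$. At every point,
$$
|L\phi_B|\le N_\lambda\sum_{t\in\theta^{\Z}}t^{-1/2}\min\{1,(\lambda+1)t/r\}\le c'_\lambda N_\lambda\, r^{-1/2}.
$$
If $y\notin B$, all the terms of $L\phi_B(y)$ are nonnegative. If $y\in 2B\setminus B$, take $t\in\theta^{\Z}$ with $\theta^2r<t\le\theta r$. Then $x\in B(y,\lambda t)$, so some $z\in Z(y,t)$ has $d(x,z)<\theta r$, and hence $L\phi_B(y)\ge(1-\theta)r^{-1/2}$. With $C=1+c'_\lambda N_\lambda/(1-\theta)$, these three estimates give
\begin{equation}\label{e:drift}
\one_{2B}-C\,\one_B\le \frac{r^{1/2}}{1-\theta}\,L\phi_B .
\end{equation}

Let $B_1,\dots,B_m$ be balls with radii $r_i$, and let $a_i\ge0$ have sum $1$. The function $\sum_i a_ir_i^{1/2}\phi_{B_i}$ has compact support, so it attains its maximum at some $y\in\bigcup_iB_i$. By \eqref{e:drift},
$$
\sum_i a_i\big(\one_{2B_i}(y)-C\,\one_{B_i}(y)\big)\le0 .
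$$
The vector $(\one_{2B_i}(y)-C\one_{B_i}(y))_{i\le m}$ takes finitely many values as $y$ varies. Von Neumann's minimax theorem thus gives a finitely supported probability $\sigma$ on $\bigcup_iB_i$ with $\sigma(2B_i)\le C\sigma(B_i)$ for all $i$.

Now fix $o\in X$, and enumerate the balls with rational radius and center in a countable dense set. Apply the above to the first $n$ of them together with $B(o,2^k)$, $0\le k\le k_n$, where $k_n$ is so large that $B(o,2^{k_n})$ contains all the others. The resulting measure satisfies $\sigma_n(B(o,2^k))\le C^k\sigma_n(B(o,1))$ for every $k\ge0$. Hence $\sigma_n(B(o,1))>0$, and the measures $\sigma_n/\sigma_n(B(o,1))$ are uniformly bounded on each ball. A subsequence converges vaguely to a locally finite measure $\mu$ with $\mu(\overline B(o,1))\ge1$. For all the enumerated balls we have $\mu(B(x,2r))\le C\mu(\overline B(x,r))$. By Lemma~\ref{l:basic}(iii), $\mu$ is doubling and $C_\mu\le C$. The last assertion follows from $N_4\le N^2$.
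\end{proof}

\section{On the finiteness of $C_{(X,d)}$}\label{s:main}

This section is devoted to our main result.

\begin{theorem}\label{t:main}
For a doubling metric space $(X,d)$, the following are equivalent.
\begin{enumerate}[\rm(a)]
\item $X$ carries a doubling Radon measure.
\item For some $0<\eps\le1/(2K)$ there is a function $u:X\times2^{\Z}\to[0,\infty)$ such that
\begin{equation}\label{e:barrier}
u(x,r)\ge(1-2\eps)\inf_{y\in B(x,2r)}u(y,\tfrac r2)+\eps\sup_{y\in B(x,r)}u(y,\tfrac r2)+\eps\,u(x,2r)
\end{equation}
for all $x$ and $r$, and $u(y_n,s_n)\to\infty$ whenever $s_n\to0$ and $(y_n)$ is a Cauchy sequence with no limit in $X$.
\item $X$ is $\eps$-complete for some $0<\eps\le1/(2K)$.
\end{enumerate}
More precisely, if $\mu$ is a doubling Radon measure, then {\rm(b)} and {\rm(c)} hold for every $\eps\le C_\mu^{-31}$. If $X$ is $\eps$-complete, it carries a doubling Radon measure with $C_\mu\le\eps^{-b}$, where $b$ is an absolute constant. In particular, \eqref{e:twosided} holds whenever $X$ is Borel in $\tilde X$.
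\end{theorem}

Both directions go through a class of random walks, which we study first.

\begin{definition}\label{d:walk}
Let $0<\eps\le1/4$. An $\eps$-walk from $(x_0,r_0)$ is a sequence of countably valued random positions $(x_n,r_n)\in X\times2^{\Z}$, adapted to a filtration $(\F_n)$, with the following properties.
\begin{itemize}
\item[\rm(W1)] Given $\F_n$, we have $r_{n+1}=2r_n$ with probability $\eps$, and $r_{n+1}=r_n/2$ otherwise.
\item[\rm(W2)] $d(x_n,x_{n+1})<2r_n$, and $x_{n+1}=x_n$ if $r_{n+1}=2r_n$.
\item[\rm(W3)] For every $z\in X$, on the event $\{d(x_n,z)<r_n\}$,
$$
\PP\big(r_{n+1}=r_n/2\ \text{ and }\ d(x_{n+1},z)<r_{n+1}\mid\F_n\big)\ge\eps^2 .
$$
\end{itemize}
\end{definition}

These conditions persist if $(\F_n)$ is replaced by the filtration generated by the walk.

The game produces such walks. For each position $(x,r)$, list a maximal $r/2$-separated subset of $B(x,r)$ as $y_1,\dots,y_K$, with repetitions if necessary. The \emph{random strategy} of Player II picks one of these points with a fair $K$-faced die. Every $z\in B(x,r)$ is at distance less than $r/2$ from some $y_i$, and $\eps/K\ge\eps^2$. Hence any play against the random strategy is an $\eps$-walk.

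\begin{lemma}\label{l:radii}
For an $\eps$-walk, almost surely $\sum_nr_n<\infty$ and the radii take every dyadic value $r\le r_0$. In particular, $x_\infty=\lim_nx_n$ exists in $\tilde X$. With probability $1-2\eps$ we have $r_n<r_0$ for all $n\ge1$. Moreover, if
$$
q=3\log_2(1/\eps)\qquad\text{and}\qquad T_n=\frac2{r_n}\sum_{i\ge n}r_i\one_{\{r_i\le r_n\}},
$$
then $T_n$ is independent of $\F_n$ and $\|T_n\|_{L^q}\le40$.
\end{lemma}

\begin{proof}
By (W1), the ratios $r_{i+1}/r_i$, $i\ge n$, are independent of each other and of $\F_n$. So $\log_2r_n$ is a simple random walk with negative drift, which gives the first assertions. This walk returns to its starting point with probability $\eps+(1-\eps)\frac{\eps}{1-\eps}=2\eps$. If $G_k$ is the number of $i\ge n$ with $r_i=2^{-k}r_n$, it follows that $\PP(G_k>m)=(2\eps)^m\le\eps^{m/2}=2^{-mq/6}$. Therefore $\|G_k\|_{L^q}\le\sum_{m\ge0}2^{-m/6}<10$. Finally, $T_n=\sum_{k\ge0}2^{1-k}G_k$.
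\end{proof}

The next estimate is the main step. It holds regardless of how the walk uses the freedom left by (W3).

\begin{proposition}\label{p:walkdoubling}
Let $\nu$ be the law of $x_\infty$ for an $\eps$-walk with $r_0=1$. For $z\in X$ and dyadic $r\le1$, let $\Gamma(z,r)$ be the event that $d(x_\infty,z)<r$ and that, for some $m$, $r_m=r$ and $d(x_m,z)<r$. Then $\PP(\Gamma(z,r))>0$ and
$$
\nu(B(z,16r))\le\eps^{-36}\,\PP(\Gamma(z,r))\le\eps^{-36}\,\nu(B(z,r)).
$$
\end{proposition}

\begin{proof}
The second inequality is obvious. For the first, we compare both sides with
$$
\Sigma=\sum_{n\ge0}\EE\big[\one_{\{r_n=r\}}D_n^{-q}\big]>0,\qquad\text{where}\quad D_n=1+\frac{d(x_n,z)}r .
$$
Note that $2^{-q}=\eps^3$ and $q\ge6$.

Almost surely there is a last $n$ with $r_n=r$. All later radii are smaller, so $d(x_n,x_\infty)\le rT_n$. If also $x_\infty\in B(z,16r)$, then $D_n\le17+T_n$. By Lemma~\ref{l:radii} and Chebyshev's inequality, applied conditionally on $\F_n$,
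\begin{equation}\label{e:upper}
\nu(B(z,16r))\le\sum_n\PP(r_n=r,\ D_n\le17+T_n)\le57^q\,\Sigma\le\eps^{-18}\,\Sigma .
\end{equation}

For the other side, fix $n$ and let $j\ge1$ be the least integer with $2^j\ge D_n$. Then $j$ is $\F_n$-measurable, $2^j\le2D_n$ and $d(x_n,z)<2^jr$. Let $E_n$ be the event that $r_n=r$ and that the walk continues as follows:
\begin{enumerate}[(1)]
\item in the next $j$ steps the radius doubles;
\item in the following $j+7$ steps the radius halves, and $d(x_i,z)<r_i$ after each of them;
\item with $l=n+2j+7$, we have $r_i<r_l$ for all $i>l$, and $T_l<64$.
\end{enumerate}
Stage (1) has conditional probability $\eps^j$. The point does not move during it, so at its end the distance to $z$ is less than the radius. By (W3), stage (2) then has conditional probability at least $\eps^{2(j+7)}$. By Lemma~\ref{l:radii}, stage (3) has conditional probability at least $1/2-(40/64)^6\ge1/4\ge\eps$. Thus, on $\{r_n=r\}$,
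$$
\PP(E_n\mid\F_n)\ge\eps^{3j+15}=\eps^{15}2^{-jq}\ge\eps^{18}D_n^{-q}.
$$

On $E_n$ we have $r_{n+2j}=r$ and $d(x_{n+2j},z)<r$. Also $r_l=r/128$, so $d(x_\infty,z)<65r_l<r$. Hence $E_n\subset\Gamma(z,r)$. Furthermore, on $E_n$ the time $n$ is the penultimate one at which the radius equals $r$. The events $E_n$ are therefore disjoint, and $\PP(\Gamma(z,r))\ge\eps^{18}\Sigma$. Together with \eqref{e:upper}, this proves the result.
\end{proof}

The measure $\nu$ is finite, so it may need a correction at large scales.

\begin{corollary}\label{c:global}
Let $X$ be doubling, let $\eps\le1/(2K)$, and let $\nu$ be as in Proposition~\ref{p:walkdoubling}. There is a doubling measure $\mu$ on $\tilde X$ with the same null sets as $\nu$ and with $C_\mu\le\eps^{-b}$, where $b$ is an absolute constant.
\end{corollary}

\begin{proof}
Here $\lesssim$ and $\approx$ hide factors bounded by absolute powers of $1/\eps$. By Proposition~\ref{p:walkdoubling} and Lemma~\ref{l:basic}(iii), $0<\nu(B(x,2t))\lesssim\nu(B(x,t))$ for $x\in\tilde X$ and $t\le8$. By Theorem~\ref{t:complete}, $\tilde X$ carries a measure $\sigma$ with $C_\sigma\le c_4K^2\lesssim1$. Define
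$$
d\mu=w\,d\nu,\qquad w(x)=\frac{\sigma(B(x,1))}{\nu(B(x,1))}.
$$
The function $w$ is Borel, and $w(x)\approx w(y)$ if $d(x,y)<2$. Consequently $\mu(B(x,2t))\lesssim\mu(B(x,t))$ for $t\le1$, and the masses of $B(x,1/4)$ and $B(x,1)$ for $\mu$ and for $\sigma$ are all four comparable.

For $t>1$, take a maximal $1/2$-separated set $\{y_i\}$ in $B(x,t/2)$. The balls $B(y_i,1)$ cover $B(x,t/2)$, while the balls $B(y_i,1/4)$ are disjoint and lie in $B(x,t)$. Summing over $i$ gives $\mu(B(x,t/2))\lesssim\sigma(B(x,t))$ and $\sigma(B(x,t/2))\lesssim\mu(B(x,t))$. Hence, for $t>1$,
\[
\mu(B(x,2t))\lesssim\sigma(B(x,4t))\lesssim\sigma(B(x,t/2))\lesssim\mu(B(x,t)).\qedhere
\]
\end{proof}

For the converse we use the nested cubes of \cite[Theorem~2.1]{KRS}. With ratio $1/4$, that theorem gives Borel partitions of a doubling space, indexed by $k\in\Z$, each refining the previous one, such that every member of the $k$-th partition lies between $B(z,4^{-k}/6)$ and $\overline B(z,4^{1-k}/3)$ for some $z$. We apply it to $\tilde X$. For dyadic $r$, let $\Q_r$ be the partition with $4^{-k}\in\{r/8,r/16\}$. Then $\Q_{r/2}$ refines $\Q_r$, and each $Q\in\Q_r$ has diameter at most $r/3$ and contains a ball of radius $r/96$. In particular, we can fix a point $y_Q\in Q\cap X$.

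\begin{proposition}\label{p:converse}
Let $\mu$ be a doubling measure on $\tilde X$ and let $\eps\le C_\mu^{-31}$. From each position $(x,r)\in X\times2^{\Z}$ one can start an $\eps$-walk, with limit law $\nu_{x,r}$, in such a way that:
\begin{enumerate}[\rm(i)]
\item $\nu_{x,r}\le\mu/\mu(Q)$, where $x\in Q\in\Q_r$;
\item for every Borel function $f:\tilde X\to[0,\infty]$ with $\int f\,d\mu<\infty$, the function $u(x,r)=\int f\,d\nu_{x,r}$ is finite and satisfies \eqref{e:barrier}.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\eta=C_\mu^{-10}$. Call $Q,Q'\in\Q_r$ neighbours if $\dist(Q,Q')<r$, and let $U_Q$ be the union of the neighbours of $Q$, including $Q$ itself. The diameter of $U_Q$ is at most $3r$. Each $R\in\Q_{r/2}$ with $R\subset U_Q$ contains a ball of radius $r/192$, and ten doublings of this ball cover $U_Q$. So $\mu(R)\ge\eta\,\mu(U_Q)$. In particular, $Q$ has at most $1/\eta$ neighbours.

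We pass from $Q\in\Q_r$ to a random $R\in\Q_{r/2}$ in two stages. The first is a Metropolis step: move to each neighbour $Q'\ne Q$ with probability $\eta\min\{1,\mu(Q')/\mu(Q)\}\ge\eta^2$, and let $Q'=Q$ with the remaining probability, which is at least $\eta$. In the second, choose $R\subset Q'$ with probability $\mu(R)/\mu(Q')\ge\eta$. Denote the resulting transition probability by $p_r(Q,R)$. It vanishes unless $R\subset U_Q$. Since $C_\mu\ge2$, and since the first stage is reversible for the weights $\mu(Q)$,
\begin{equation}\label{e:kernel}
(1-\eps)\,p_r(Q,R)\ge\eta^3/2\ge\eps\quad\text{if }R\subset U_Q,\qquad\sum_{Q\in\Q_r}\mu(Q)\,p_r(Q,R)=\mu(R).
\end{equation}

From $(x,r)$, with $x\in Q\in\Q_r$, let the walk go to $(x,2r)$ with probability $\eps$, and to $(y_R,r/2)$ with probability $(1-\eps)p_r(Q,R)$. We have
\begin{equation}\label{e:UQ}
B(x,r)\subset U_Q\subset B(x,2r).
\end{equation}
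The second inclusion gives (W2). By the first, each $z\in B(x,r)$ lies in some $R\subset U_Q$, and $d(y_R,z)\le r/6$. So (W3) follows from \eqref{e:kernel}.

Let $Q_n$ be the member of $\Q_{r_n}$ that contains $x_n$. Since the partitions are nested, $(Q_n,r_n)$ is a Markov chain, and it determines $x_\infty$. Thus $\nu_{x,r}$ is the same for all $x\in Q\cap X$.

Condition on the sequence of radii. Each step then carries the weights $(\mu(Q))_{Q\in\Q_{r_n}}$ to the weights $(\mu(Q))_{Q\in\Q_{r_{n+1}}}$. This is \eqref{e:kernel} if the radius halves, and the additivity of $\mu$ if it doubles. Therefore $\mu(Q_0)\,\PP(Q_n\subset G)\le\mu(G)$ for every open set $G\subset\tilde X$. If $x_\infty\in G$, then $Q_n\subset G$ for all large $n$, so Fatou's lemma gives $\mu(Q_0)\,\PP(x_\infty\in G)\le\mu(G)$. Outer regularity yields (i).

The function $u$ in (ii) is finite by (i), and the Markov property gives
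$$
u(x,r)=\eps\,u(x,2r)+\sum_{R\subset U_Q}(1-\eps)\,p_r(Q,R)\,u(y_R,r/2).
$$
Recall that $u(\cdot,r/2)$ is constant on each $R\cap X$. By \eqref{e:UQ}, the largest of the finitely many values $u(y_R,r/2)$ is at least the supremum in \eqref{e:barrier}, and all of them are at least the infimum in \eqref{e:barrier}. Their weights add up to $1-\eps$, and by \eqref{e:kernel} the largest value has weight at least $\eps$. This proves \eqref{e:barrier}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
(a)$\Rightarrow$(b). Regard $\mu$ as a measure on $\tilde X$, and let $\eps\le C_\mu^{-31}$. By Lemma~\ref{l:basic}(i), $\eps\le1/(2K)$. As $\mu$ is Radon, there are open sets $G_m\supset\tilde X\setminus X$ with $\mu(G_m)\le2^{-m}$. Proposition~\ref{p:converse}, applied to $f=\sum_{m\ge1}\one_{G_m}$, shows that
$$
u(x,r)=\sum_{m\ge1}\nu_{x,r}(G_m)
$$
is finite and satisfies \eqref{e:barrier}. Suppose that $y_n\to z\in\tilde X\setminus X$ and $s_n\to0$. For any $\eps$-walk, $d(x_0,x_\infty)/r_0$ is bounded by $2\sum_ir_i/r_0$, a finite random variable whose law depends only on $\eps$. Since $G_m$ is a neighbourhood of $z$, it follows that $\nu_{y_n,s_n}(G_m)\to1$ for every $m$. Hence $u(y_n,s_n)\to\infty$.

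(b)$\Rightarrow$(c). At the position $(x_n,r_n)$, let Player I choose a point at which the infimum in \eqref{e:barrier} is attained up to $2^{-n-1}$. Whatever Player II does, $u(x_n,r_n)+2^{-n}$ is then a nonnegative supermartingale, so it is almost surely bounded. Also, almost surely $r_n\to0$ and $(x_n)$ is Cauchy. By (b), $(x_n)$ converges in $X$.

(c)$\Rightarrow$(a). Let a winning strategy of Player I play against the random strategy. We obtain an $\eps$-walk with $x_\infty\in X$ almost surely. Its sample space is a countable product of finite sets, hence compact, and each $x_n$ is continuous on it. By Egorov's theorem and inner regularity, there are compact sets of probability arbitrarily close to $1$ on which $x_\infty\in X$ and $x_n\to x_\infty$ uniformly. Their images under $x_\infty$ are compact subsets of $X$. The law of $x_\infty$ is thus concentrated on a $\sigma$-compact subset of $X$, and so is the doubling measure given by Corollary~\ref{c:global}.
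\end{proof}

\section{Further results on existence and on fat sets}\label{s:conseq}

Each explicit strategy gives a geometric criterion for existence. The simplest one is to head for the largest complete ball in sight. Suppose that $E=\tilde X\setminus X$ is nonempty, and put
$$
\delta(y)=\dist(y,E),\qquad h(z,r)=\frac1r\sup_{y\in B(z,r)}\delta(y).
$$
If $X$ is an open subset of $\R^n$, then $E$ is its boundary, and $h(z,r)$ is the relative radius of the largest ball in $X$ centered within distance $r$ of $z$. Conditions of the following type appear in \cite{BHM,CS,O} for regular Cantor-type sets. Here no regularity is needed, and no uniformity in $z$ is required.

\begin{theorem}\label{t:wiener}
Let $X$ be doubling. Suppose that, for some $p>0$,
$$
\sum_{k\ge1}h(z,2^{-k})^p=\infty\qquad\text{for every }z\in\tilde X\setminus X .
$$
Then $X$ carries a doubling Radon measure whose constant is bounded in terms of $K$ and $p$.
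\end{theorem}

\begin{proof}
Let $\tau(x,r)=r^{-1}\sup_{B(x,2r)}\delta$ and $\tau_n=\tau(x_n,r_n)$. Player I moves to a point $y\in B(x,2r)$ with $\delta(y)\ge\frac34r\,\tau(x,r)$, and Player II uses the random strategy. After a move of Player I we have $\tau_{n+1}\ge\frac32\tau_n$. After a doubling of the radius, $\tau_{n+1}\ge\tau_n/2$. After a move of Player II, $\tau_{n+1}\ge2(\tau_n-3)$, which is at least $\tau_n$ if $\tau_n\ge6$.

Put $\varphi(t)=t^p/(1+t^p)$. There is $c=c(p)>0$ such that $\varphi(3t/2)\ge(1+2c)\varphi(t)$ for $t\le6$, and $\varphi(3t/2)-\varphi(t)\ge c\,(\varphi(t)-\varphi(t/2))$ for $t\ge6$. If $\eps\le1/(2K)$ is small enough in terms of $c$, we get
$$
\EE[\varphi(\tau_{n+1})\mid\F_n]\ge\varphi(\tau_n)+c\,\varphi(\tau_n)\one_{\{\tau_n\le6\}}.
$$
As $\varphi$ is bounded, it follows that
\begin{equation}\label{e:tau}
\EE\sum_n\tau_n^p\one_{\{\tau_n\le6\}}<\infty .
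\end{equation}

Let $\nu$ be the law of $x_\infty$. For dyadic $r\le1$, let $V$ be a maximal $r/2$-separated subset of $\{v\in X:\delta(v)<r\}$. Since $V$ is locally finite, the closed balls $\overline B(v,r/2)$ cover $\overline E$. Let $h_v$ be the supremum of $h(\cdot,r/2)$ on $\overline B(v,r/2)$. On the event $\Gamma(v,r)$ there is an $m$ with $r_m=r$ and $d(x_m,v)<r$, and for this $m$ we have $h_v\le2\tau_m$ and $\tau_m\le4$. Moreover, $B(x_m,r)$ contains at most $K$ points of $V$. By Proposition~\ref{p:walkdoubling},
$$
\int_{\overline E}h(z,r/2)^p\,d\nu(z)\le\eps^{-36}\sum_{v\in V}h_v^p\,\PP(\Gamma(v,r))\le\eps^{-36}\,2^pK\;\EE\sum_{m:\,r_m=r}\tau_m^p\one_{\{\tau_m\le6\}}.
$$
Summing over $r$ and using \eqref{e:tau}, we see that the series in the statement converges at $\nu$-almost every point of $\overline E$. So $E$ is contained in a Borel $\nu$-null set, and Corollary~\ref{c:global} finishes the proof.
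\end{proof}

Wu \cite{Wu} proved that a compact doubling space has doubling measures concentrated on sets of arbitrarily small Hausdorff dimension. In \cite{KRS} this was extended to complete spaces and to packing dimension. Because Player I needs no randomness to win, completeness can be dropped. For instance, the next result applies to every subset of $\R^n$ of full Lebesgue measure.

\begin{corollary}\label{c:wu}
If $X$ carries a doubling Radon measure, then for every $\alpha>0$ it carries one that is concentrated on a set of packing dimension at most $\alpha$.
\end{corollary}

\begin{proof}
By Theorem~\ref{t:main}, $X$ is $\eps$-complete for all small $\eps\le1/12$. Consider the walk in the proof of (c)$\Rightarrow$(a). Almost surely there is an $n_0$ such that, for all $n\ge n_0$, at most $3\eps n$ of the first $n$ turns do not belong to Player I. For these $n$ we have $r_n\le2^{-n/2}$ and $d(x_n,x_\infty)\le7\cdot2^{-n/2}$. Also, $x_n$ lies in a deterministic set of at most
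$$
\sum_{i\le3\eps n}\binom ni(K+1)^i\le2^{\gamma n}
$$
points, where $\gamma\to0$ as $\eps\to0$. Taking the union over $n_0$, we find that $x_\infty$ almost surely lies in a countable union of sets of upper box dimension at most $2\gamma$.
\end{proof}

We now turn to fat sets. We need a zero-one law, which we prove by a restarting argument of the kind used in gambling theory (cf. \cite{DS}).

\begin{lemma}\label{l:restart}
Let $X$ be complete and doubling, $E\subset X$ a Borel set, and $\eps\le1/(2K)$. Let $\mathcal R$ be a set of dyadic numbers with $\inf\mathcal R=0$. Suppose that from every position $(x,r)\in X\times\mathcal R$ there is an $\eps$-walk with $\PP(x_\infty\notin E)\ge1/2$. Then $E$ is not fat.
\end{lemma}

\begin{proof}
For one of the given walks, let $M_n$ be the conditional probability of $\{x_\infty\notin E\}$ given the positions up to time $n$. Say that the walk fails at the first $n$ with $M_n<1/4$. Since $M_0\ge1/2$, optional stopping shows that with probability at least $1/4$ it never fails. By L\'evy's zero-one law, $x_\infty\notin E$ almost surely on that event.

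Start at any position $(x_0,1)$. Let Player I stay put and Player II use the random strategy, until the radius belongs to $\mathcal R$. Then follow the given walk from the current position. If it fails, return to the first rule until the radius belongs to $\mathcal R$, and try again from the new position. Conditions (W1)--(W3) involve one step at a time, so the whole process is an $\eps$-walk. By Lemma~\ref{l:radii}, all waiting periods are finite. Each attempt lasts forever with conditional probability at least $1/4$, so almost surely one of them does. Hence $\PP(x_\infty\in E)=0$, and Corollary~\ref{c:global} gives a doubling measure that vanishes on $E$.
\end{proof}

The following theorem was proved for products of uniform Cantor sets by Wang, Wen and Wen \cite{WWW}. As far as we know, it is new even for general compact subsets of $\R$. We use the maximum metric on the product; any bi-Lipschitz equivalent metric has the same doubling measures.

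\begin{theorem}\label{t:product}
Let $E_1$ and $E_2$ be Borel subsets of complete doubling spaces $X_1$ and $X_2$. Then $E_1\times E_2$ is fat in $X_1\times X_2$ if and only if both $E_1$ and $E_2$ are fat.
\end{theorem}

\begin{proof}
Products of doubling measures are doubling, so the condition is necessary. Conversely, suppose that $\mu(E_1\times E_2)=0$ for a doubling measure $\mu$, and fix a sufficiently small $\eps$. By Proposition~\ref{p:converse}(i), from every position $((y_1,y_2),r)$ there is an $\eps$-walk whose limit almost surely avoids $E_1\times E_2$. Its two projections are $\eps$-walks: to check (W3) in one factor, take as the other coordinate of $z$ the current point, which has only countably many possible values. For at least one $i$, the limit of the $i$-th projection avoids $E_i$ with probability at least $1/2$.

Call $(y,r)\in X_i\times2^{\Z}$ good if some $\eps$-walk from it has a limit outside $E_i$ with probability at least $1/2$. We have shown that for all $y_1$, $y_2$ and $r$, one of $(y_1,r)$ and $(y_2,r)$ is good. So for each $r$ there is an $i$ such that all the positions in $X_i\times\{r\}$ are good. The same $i$ occurs for arbitrarily small $r$, and then $E_i$ is not fat by Lemma~\ref{l:restart}.
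\end{proof}

\section{Examples}\label{s:examples}

The complete graph on $n$ vertices has $N_\lambda=n$ for every $\lambda>2$, and its least doubling constant is $n$ by \cite{ST}. The linear dependence in Theorem~\ref{t:complete} is therefore optimal. Our first example shows that it breaks down at $\lambda=2$, and that \eqref{e:quadratic} has the right order, even in terms of the larger constant $K$.

\begin{proposition}\label{p:sharp}
For every $m\ge2$ there is a complete metric space with $m\le N\le K\le10m$ and $C_{(X,d)}\ge m(m+1)$.
\end{proposition}

\begin{proof}
Fix numbers $1\le t_0<t_1<\dots<2$. Let $X$ be the disjoint union of sets $A_1,A_2,\dots$, each with $m$ points. For distinct points $x\in A_k$ and $y\in A_n$, with $k\le n$, put
$$
d(x,y)=\begin{cases}
t_n,&\text{if }k=n,\\
2\max\{t_{n-1},(n-k)/m\},&\text{if }k<n.
\end{cases}
$$
The second line defines a metric on the indices, being the maximum of an ultrametric and a metric, and its values are at least $2>t_n$. So $d$ is a metric, and it is complete because $X$ is $1$-separated. If $x\in A_n$, then $A_n\subset B(x,2t_n)$, while no ball of radius $t_n$ contains two points of $A_n$. Thus $N\ge m$.

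Let $S$ be an $r$-separated subset of $B(y,2r)$, with $y\in A_l$. It only meets sets $A_n$ with $|n-l|<mr$. If $r\ge4$, the indices of distinct points of $S$ differ by at least $mr/2$, so $|S|\le4$. If $r<4$, then $S$ meets fewer than $8m$ of the sets $A_n$. If it has two points in $A_n$, with $n\ne l$, then $t_{n-1}<r\le t_n$, and this happens for at most one $n$. Hence $|S|\le10m$.

Let $\mu$ be a doubling measure. Put $a_n=\mu(A_n)$, with $a_n=0$ for $n\le0$, and $s_n=\sum_{k\le n}a_k$. For $x\in A_n$ we have $B(x,t_n)=\{x\}$, while $B(x,2t_n)$ contains all the sets $A_k$ with $n-m\le k\le n$. Summing the doubling inequality over $x\in A_n$, and then over the indices up to $n$, we obtain
$$
C_\mu\,a_n\ge m\,(a_{n-m}+\dots+a_n),\qquad C_\mu\,s_n\ge m(m+1)\,s_{n-m}.
$$
If $C_\mu<m(m+1)$, then $s_n$ grows exponentially. But $s_n$ is at most the mass of a ball of radius $4+2n/m$ centered at a fixed point of $A_1$, and this grows polynomially because $\mu$ is doubling. Therefore $C_\mu\ge m(m+1)$.
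\end{proof}

Our last example shows that the test in Theorem~\ref{t:wiener} is exact for complements of symmetric Cantor sets.

\begin{remark}
Let $0<\alpha_k\le1/2$. Starting from $[0,1]$, remove at step $k$ the open middle portion of relative length $\alpha_k$ from each remaining interval. Let $E$ be the limit set and $X=\R\setminus E$. Suppose that the intervals present before step $k$ have length $\ell$, and let $r\in[\ell,2\ell)$ be dyadic. Then $h(z,r)\ge\alpha_k/4$ for all $z\in E$, and different steps give different values of $r$. By Theorem~\ref{t:wiener}, $C_{(X,d)}<\infty$ as soon as $\sum_k\alpha_k^p=\infty$ for some $p>0$. If this series converges for every $p>0$, then $E$ is fat \cite{SW}, and so $C_{(X,d)}=\infty$. We thus recover the dichotomy of \cite{BHM}.

Theorem~\ref{t:product} carries examples of this kind to higher dimensions, with no symmetry assumption. For any closed nowhere dense sets $E_1,\dots,E_n\subset\R$, the open set $\R^n\setminus(E_1\times\dots\times E_n)$ carries a doubling measure if and only if some $\R\setminus E_i$ does.
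\end{remark}

\end{document}
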